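# The maximal scattering norm below the ground state for the energy-critical wave equation: three-term asymptotics and uniqueness of the maximizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the focusing energy-critical wave equation in dimensions 3, 4 and 5, Duyckaerts and Merle found the leading logarithmic term of the largest scattering norm at energy $\varepsilon^2$ below the ground state. We compute the next two terms. We also prove that, for small $\varepsilon$, the supremum is attained by exactly one solution up to symmetries, and we prove a global stability inequality for this maximizer. No symmetry is assumed.

## 1. Introduction

Let $N\in\{3,4,5\}$, $p=\frac{N+2}{N-2}$, $q=\frac{2(N+1)}{N-2}$ and $f(u)=|u|^{p-1}u$. We consider real solutions of
$$\Box u:=\partial_t^2u-\Delta u=f(u),\qquad \vec u=(u,\partial_tu)\in\mathcal H=\dot H^1(\mathbb R^N)\times L^2(\mathbb R^N).\tag{1}$$
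Set
$$E(u)=\int\Big(\tfrac12|\nabla_{t,x}u|^2-\tfrac{|u|^{p+1}}{p+1}\Big)dx,\qquad S(u)=\iint_{\mathbb R^{1+N}}|u|^q .$$
The ground state is $W=(1+\frac{|x|^2}{N(N-2)})^{-(N-2)/2}$. Call $u$ *subthreshold* if $E(u)<E(W)$ and $\|\nabla u(0)\|_2<\|\nabla W\|_2$. Let $F_\varepsilon$ be the set of subthreshold solutions with $E(u)\le E(W)-\varepsilon^2$, and let
$$\mathcal I_\varepsilon=\sup_{u\in F_\varepsilon}S(u).$$
Write $v\approx u$ if $v(t,x)=\pm\mu^{(N-2)/2}u(\pm\mu t+t_0,\mu x+x_0)$ for some $\mu>0$, $t_0$, $x_0$. These symmetries preserve $S$ and $F_\varepsilon$.

Let $V=f'(W)$ and $L=-\Delta-V$. The operator $L$ has one negative eigenvalue $-\omega^2$, with eigenfunction $Y>0$, $\|Y\|_2=1$. Put $A=\int W^q$.

### Previous results

Duyckaerts and Merle [DM2] proved that
$$\mathcal I_\varepsilon=\frac{2A}{\omega}|\log\varepsilon|+o(|\log\varepsilon|).\tag{2}$$
To my knowledge this is still the best result on $\mathcal I_\varepsilon$. Ma [Ma] proved a leading-order analogue for intercritical Schrödinger equations. Gómez and Krieger [GK] obtained effective bounds, with the sharp leading term, for radial solutions of the cubic Klein–Gordon equation near its centre-stable manifold.

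Finer results are known for *small* solutions of the mass-critical Schrödinger equation [DMR] and of the cubic wave equation [Ne]. Duyckaerts, Merle and Roudenko [DMR] suggest that their proof of existence of maximizers should adapt to the present problem. They note that their proofs of uniqueness and of the expansion are specific to the mass-critical case.

### New results

Let $W^-$ be the threshold solution of [DM1] that scatters as $t\to-\infty$ and converges to $W$ as $t\to+\infty$. We fix its time translation by
$$\vec W^-(t)=(W,0)-e^{-\omega t}(Y,-\omega Y)+O_{\mathcal H}(e^{-2\omega t}),\qquad t\to+\infty.\tag{3}$$
Define
$$S_*=\lim_{T\to\infty}\Big(\int_{-\infty}^T\!\int|W^-|^q-AT\Big),\qquad
\Sigma(\varepsilon)=\frac{2A}{\omega}|\log\varepsilon|+2S_*+\frac A\omega\log(2\omega^2).$$
The limit exists by Lemma 1 below.

**Theorem 1.** *As $\varepsilon\to0$,*
$$\mathcal I_\varepsilon=\Sigma(\varepsilon)+\begin{cases}(\kappa+o(1))\,\varepsilon^2|\log\varepsilon|,&N=3,\\[4pt] -\dfrac{1+o(1)}{48\,\omega^3}\,\dfrac{\varepsilon^2|\log\varepsilon|^2}{\log|\log\varepsilon|},&N=4,\\[10pt] -\dfrac{1+o(1)}{84\,\omega^3}\,\varepsilon^2|\log\varepsilon|^2,&N=5.\end{cases}$$
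*Here $\kappa=\dfrac{\kappa_0}{\omega^3}-\dfrac{\sqrt3\,\pi}{16\,\omega^2}$, with $\kappa_0$ given by (20).*

I do not determine the sign of $\kappa$, or whether it vanishes.

**Theorem 2.** *There are $\varepsilon_0,c>0$ such that for $0<\varepsilon<\varepsilon_0$ the supremum $\mathcal I_\varepsilon$ is attained by a solution $u_\varepsilon$, unique up to $\approx$. It has energy $E(W)-\varepsilon^2$. It can be taken radial and even in time, with*
$$u_\varepsilon(0)=W-\frac{\sqrt2}{\omega}\varepsilon Y+O_{\dot H^1}(\varepsilon^2|\log\varepsilon|).$$
*Moreover, every $u\in F_\varepsilon$ satisfies*
$$\mathcal I_\varepsilon-S(u)\ge c\log\Big(1+\frac{d_\varepsilon(u)^2}{\varepsilon^2}\Big),\qquad d_\varepsilon(u)=\inf_{v\approx u}\|\vec v(0)-\vec u_\varepsilon(0)\|_{\mathcal H}.$$

### Method

We parametrize solutions with large $S$ by their data at a turning point near $W$, and compare them with two glued copies of $W^-$. This refines the analysis of ejection from $W$ in [DM2] (see also [KNS]). After rescaling by $\varepsilon$, the maximization problem converges in $C^2$ to an explicit nondegenerate one. As in [DMR], nondegeneracy gives uniqueness.

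While the solution stays near $W$, the interaction of the stable and unstable modes exerts a force of size $\varepsilon^2$ on its scale. We measure the effect on $S$ with an approximate solution of the adjoint equation. The answer depends on $N$ because the scaling mode of $L$ is a resonance for $N=3,4$ and an eigenfunction for $N=5$.

## 2. Preliminaries

We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R^N)$ pairing and $\|\cdot\|$ for the norm of $\mathcal H$. Let $\langle t\rangle=1+|t|$ and $\Lambda=\frac{N-2}2+x\cdot\nabla$. Set
$$Q(h)=\langle Lh,h\rangle,\qquad \mathcal E(\phi_0,\phi_1)=Q(\phi_0)+\|\phi_1\|_2^2,\qquad \Pi h=h-\langle h,Y\rangle Y.$$
For an interval $I$, let $\mathcal N(I)=L^1(I;L^2)$ and
$$\|v\|_{X(I)}=\sup_{t\in I}\|\vec v(t)\|+\|v\|_{L^p(I;L^{2p})}+\|v\|_{L^q(I\times\mathbb R^N)}.$$

### 2.1. Quoted results

**(K1)** [GV, KM] For $t_0\in I$, $\|v\|_{X(I)}\lesssim\|\vec v(t_0)\|+\|\Box v\|_{\mathcal N(I)}$. Equation (1) is locally well posed, and a solution belongs to $X(I)$ whenever its $L^q(I\times\mathbb R^N)$ norm is finite.

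**(K2)** [KM] A subthreshold solution is global, has finite $S$, and satisfies $\|\nabla u(t)\|_2<\|\nabla W\|_2$ for all $t$.

**(K3)** [DM2, Proposition 2.2] If $u_n$ are subthreshold and $S(u_n)\to\infty$, then along a subsequence there are $v_n\approx u_n$ with $\vec v_n(0)\to(W,0)$.

**(K4)** [DM1, Proposition 5.5; DM2, Claim 3.1] The space $\mathcal K=\operatorname{span}(\Lambda W,\partial_1W,\dots,\partial_NW)$ is annihilated by $L$. If $h\in\dot H^1$ and $\langle h,Y\rangle=0$, then $Q(h)\gtrsim\operatorname{dist}_{\dot H^1}(h,\mathcal K)^2$.

**(K5)** [DM1, Theorem 1 and the following remark] There is a global solution $W^-$ that satisfies (3) and lies in $L^q((-\infty,0)\times\mathbb R^N)$.

We also use the standard fact that $Y$ is smooth and radial, and decays exponentially with all its derivatives.

We have $|f''(u)-f''(v)|\lesssim|u-v|^{1/3}(|u|+|v|)^{p-7/3}$. By Hölder's inequality, $f:X(I)\to\mathcal N(I)$ is therefore $C^{2,1/3}$, with bounds on bounded sets that do not depend on $I$. Likewise $u\mapsto\iint|u|^q$ is $C^3$, since $q\ge4$. In particular, solutions in $X(I)$ depend in a $C^2$ way on their data. These facts justify the Taylor expansions below, except where a pointwise estimate is given.

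### 2.2. The linear flow at $W$

Set
$$g=f''(W)Y^2,\qquad\gamma=\langle g,Y\rangle,\qquad Z=Z_0=\frac{\Pi g}{2\omega^2},\qquad Z_j=\partial_jY\quad(1\le j\le N).$$
Differentiating the eigenvalue equation with respect to scaling gives $(L+\omega^2)\Lambda Y=f''(W)(\Lambda W)Y-2\omega^2Y$. Pairing with $Y$, we get
$$\langle g,\Lambda W\rangle=2\omega^2,\qquad\langle Z,\Lambda W\rangle=1.\tag{4}$$
Also $\langle Z_j,\partial_jW\rangle=\frac1N\int YW^p>0$. By parity, the matrix pairing $Z_0,\dots,Z_N$ with the basis of $\mathcal K$ is diagonal, hence invertible. All the $Z_j$ are orthogonal to $Y$.

Let $\mathcal H_c=\{\phi\in\mathcal H:\langle\phi_0,Y\rangle=\langle\phi_1,Y\rangle=0\}$. By (K4),
$$\|\phi\|^2\simeq\mathcal E(\phi)+\sum_{j=0}^N\langle Z_j,\phi_0\rangle^2\qquad(\phi\in\mathcal H_c).\tag{5}$$
Thus $\mathcal E^{1/2}$ is an equivalent Hilbert norm on
$$\mathcal G=\{\phi\in\mathcal H_c:\langle Z_j,\phi_0\rangle=0\text{ for }0\le j\le N\}.$$

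With $\vec Y_\pm=(Y,\pm\omega Y)$ we have $\mathcal H=\mathbb R\vec Y_+\oplus\mathbb R\vec Y_-\oplus\mathcal H_c$. The flow of $\partial_t^2+L$ multiplies $\vec Y_\pm$ by $e^{\pm\omega t}$. On $\mathcal H_c$ it conserves $\mathcal E$, and $|\frac d{dt}\langle Z_j,v\rangle|\lesssim\mathcal E^{1/2}$. By (5), its norm on $\mathcal H_c$ is $O(\langle t\rangle)$. Since $V\in L^N$, the estimate in (K1) also holds for $\partial_t^2+L$ on unit intervals.

### 2.3. The threshold solution

Let $\beta(t)=e^{\omega t}$. Let $J_t=[t,t+1]$ for $t<0$, and $J_0=[0,\infty)$. For a weight $\varpi$, the notation $v=O_X(\varpi)$ means that $\|v\|_{X(J_t)}\lesssim\varpi(t)$ for all $t\le0$ under consideration. We define $O_{\mathcal N}$ in the same way. The words "for $t<0$" exclude the unbounded interval $J_0$.

Set
$$U(t)=W^-(-t),\quad\mathcal L=\Box-f'(U),\quad G=q|U|^{q-2}U,\quad\dot U=\partial_tU,\quad\Gamma U=(t\partial_t+\Lambda)U,$$
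$$\Phi=\tfrac12(L+4\omega^2)^{-1}g,\qquad g_1=f''(W)\Phi Y+\tfrac12f'''(W)Y^3.$$

**Lemma 1.** *For every $T$, the functions $\dot U$ and $\Gamma U$ belong to $X([-T,\infty))$ and are annihilated by $\mathcal L$. For $t<0$,*
$$U=W-\beta Y+\beta^2\Phi+O_X(\beta^3),\tag{6}$$
$$\dot U=-\omega\beta Y+O_X(\beta^{3/2}),\qquad\Gamma U=\Lambda W-\beta(\omega tY+\Lambda Y)+O_X(\beta^{3/2}),\tag{7}$$
$$(f'(U)-V)Y=-\beta g+\beta^2g_1+O_{\mathcal N}(\beta^{7/3}).\tag{8}$$
*As $T\to\infty$,*
$$\int_{-T}^\infty\langle G,\dot U\rangle\,dt=-A+O(e^{-\omega T}),\qquad\int_{-T}^\infty\langle G,\Gamma U\rangle\,dt=AT+O(Te^{-\omega T}).\tag{9}$$

*Proof.* Let $\rho>1$ and $F=O_{\mathcal N}(\beta^\rho)$. The equation $(\partial_t^2+L)v=F$ has exactly one solution that is $O_X(\beta^\rho)$ near $-\infty$, namely the Duhamel integral from $-\infty$.

Put $h=U-W$, $k=h+\beta Y$ and $R(h)=f(W+h)-f(W)-Vh$. Then $(\partial_t^2+L)k=R(h)$. By (3) and the local theory, $h=O_X(\beta)$ and $k=O_X(\beta^2)$. Since $Y\lesssim W$,
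$$R(h)=R(-\beta Y)+O_{\mathcal N}(\beta^3)=\tfrac12\beta^2g+O_{\mathcal N}(\beta^3).$$
This gives (6).

Treating $|h|\le W/2$ and $|h|>W/2$ separately, and using the decay of $Y$, we have
$$Y\,\big|f'(W+h)-V-f''(W)h-\tfrac12f'''(W)h^2\big|\lesssim Y^{1/2}(|h|^{7/3}+|h|^p).$$
Since $p\ge7/3$, this and (6) give (8).

For $\vartheta=(\mu,s)$ near $(1,0)$, write $v^\vartheta(t,x)=\mu^{(N-2)/2}v(\mu t+s,\mu x)$. Let $U_1=W-\beta Y$. The function $k^\vartheta$ is $O_X(\beta^{2\mu})$ and solves
$$(\partial_t^2+L)v=f(U_1^\vartheta+v)-f(U_1^\vartheta)-Vv+R(-\beta Y)^\vartheta .$$
Work on $(-\infty,t_0]$, with the weight $\beta^{3/2}$ in both $X$ and $\mathcal N$. The right side is then a $C^1$ function of $(\vartheta,v)$. If $t_0$ is very negative and $\mu$ is close to 1, its value at $v=0$ is small, and so is its Lipschitz constant in $v$ on the unit ball.

The Duhamel map is therefore a contraction of that ball, and its fixed point is $k^\vartheta$. So $k^\vartheta$ is $C^1$ in $\vartheta$ in this weighted space. Differentiating at $(1,0)$ gives (7). By differentiable dependence on the data, $U^\vartheta$ is also $C^1$ in $\vartheta$ with values in $X([-T,\infty))$, and its derivatives at $(1,0)$ solve $\mathcal Lv=0$.

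It follows that $U$ is continuous in $t$ with values in $L^q$. By (6) and (7), $\|U(t)-W\|_q\lesssim\beta(t)$. Differentiating the identity $\int_{-T}^\infty\int|U^\vartheta|^q=\int_{s-\mu T}^\infty\|U(t)\|_q^q\,dt$ gives (9). ∎

## 3. Estimates on $[-T,\infty)$ that are uniform in $T$

From now on $T$ is large and $a=e^{-\omega T}$. Implicit constants do not depend on $T$. Define
$$\|v\|_{X^\rho}=\sup_{-T\le t\le0}\beta(t)^{-\rho}\|v\|_{X(J_t)},\qquad\|F\|_*=\int_{-T}^\infty(1+\beta^{-1})\|F(t)\|_2\,dt,$$
and define $\|F\|_{\mathcal N^\rho}$ like $\|v\|_{X^\rho}$.

**Lemma 2.** *Let $\mathcal Lv=F$ on $[-T,\infty)$. Then*
$$\|v\|_{X^1}\lesssim a^{-1}\|\vec v(-T)\|+\|F\|_*.\tag{10}$$
*Moreover, there is $\theta\in\mathbb R$ such that*
$$\|v-\theta\dot U\|_{X^{1/2}}+a^{1/2}|\theta|\lesssim a^{-1/2}\|\vec v(-T)\|+\|F\|_{\mathcal N^{1/2}}.\tag{11}$$

*Proof.* Fix a very negative $t_0$. Since $U\in L^p([t_0,\infty);L^{2p})$, splitting $[t_0,\infty)$ into finitely many intervals gives the estimate in (K1) for $\mathcal L$ there. So it suffices to prove the lemma with all norms restricted to $[-T,t_0]$.

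On this interval $\mathcal L=\partial_t^2+L-(f'(U)-V)$. Multiplication by $f'(U)-V$ has norm $O(\beta(t))$ from $X(J_t)$ to $\mathcal N(J_t)$. Duhamel's formula gives (10) with an additional term $\beta(t_0)\|v\|_{X^1}$, which we absorb.

By (7), we can choose $\theta$ so that the $\vec Y_+$ coordinate of $r=v-\theta\dot U$ vanishes at $t_0$. Integrate this coordinate backward from $t_0$, and the other two components forward from $-T$. The kernels are $e^{-\omega(s-t)}$ for $s>t$ and $O(\langle t-s\rangle)$ for $s<t$. Both preserve the weight $\beta^{1/2}$.

At time $-T$, the $\vec Y_-$ and $\mathcal H_c$ components of the data of $\dot U$ are $O(a^{3/2})$. Hence
$$\|r\|_{X^{1/2}}\lesssim a^{-1/2}\|\vec v(-T)\|+a|\theta|+\|F\|_{\mathcal N^{1/2}}+\beta(t_0)\|r\|_{X^{1/2}}.$$
The $\vec Y_+$ coordinate at $-T$ gives $a^{1/2}|\theta|\lesssim a^{-1/2}\|\vec v(-T)\|+\|r\|_{X^{1/2}}$. For small $a$ and $\beta(t_0)$, these two inequalities yield (11). ∎

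**Lemma 3.** *There is $\delta_0>0$ with the following property. Suppose that*
$$\|\tilde u-U\|_{X^0}\le\delta_0/T,\qquad\|f(\tilde u)-\Box\tilde u\|_*\le\delta_0.$$
*For $z\in\mathcal H$ with $\|z\|<\delta_0$, let $u_z$ be the solution of (1) whose data at time $-T$ are those of $\tilde u$ plus $az$. Then $u_z$ exists on $[-T,\infty)$, and*
$$\|u_z-\tilde u\|_{X^1}\lesssim\|z\|+\|f(\tilde u)-\Box\tilde u\|_*.$$
*The function $z\mapsto\int_{-T}^\infty\int|u_z|^q$ is $C^2$. Its first two derivatives, and the $\frac13$-Hölder seminorm of the second, are bounded independently of $T$ and $\tilde u$.*

*Proof.* The equation for $\xi=u_z-\tilde u$ is
$$\mathcal L\xi=f(\tilde u)-\Box\tilde u+\mathcal Q(\xi),\qquad\mathcal Q(\xi)=f(\tilde u+\xi)-f(\tilde u)-f'(U)\xi.$$
For $\xi$ in the unit ball of $X^1$,
$$\|D\mathcal Q(\xi)v\|_{\mathcal N(J_t)}\lesssim\big(\delta_0/T+\beta\|\xi\|_{X^1}\big)\beta\|v\|_{X^1}.$$
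Summing over $O(T)$ intervals gives $\|D\mathcal Q(\xi)v\|_*\lesssim(\delta_0+\|\xi\|_{X^1})\|v\|_{X^1}$. The second derivative carries a factor $\beta^2$ on $J_t$. So it is uniformly bounded and uniformly $\frac13$-Hölder, with values in the norm $\|\cdot\|_*$.

Let $\mathcal D$ be the inverse of $\mathcal L$ with zero data. Let $\mathcal D_0z$ be the homogeneous solution with data $az$. By (10), both operators are uniformly bounded into $X^1$. The contraction principle in a ball of radius $C\delta_0$ gives $\xi$ and its bound. The implicit function theorem gives
$$D\xi=(1-\mathcal D\,D\mathcal Q)^{-1}\mathcal D_0,\qquad D^2\xi=(1-\mathcal D\,D\mathcal Q)^{-1}\mathcal D\,D^2\mathcal Q(D\xi,D\xi).$$
Thus $z\mapsto\xi$ is uniformly $C^{2,1/3}$.

Finally, the first three derivatives of $\xi\mapsto\iint|\tilde u+\xi|^q$ are uniformly bounded on the unit ball of $X^1$, because each carries at least one factor $\beta$ on $J_t$. ∎

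## 4. Solutions with large scattering norm

Fix a small $a_0>0$. Call $(a,\phi)$ *admissible* if $0<a\le a_0$, $\phi\in\mathcal G$ and $\mathcal E(\phi)\le5\omega^2a^2$. Let $u_{a,\phi}$ be the solution with
$$\vec u_{a,\phi}(0)=(W-bY+\phi_0,\ \phi_1),\qquad b=2a+\frac{2\gamma}{3\omega^2}a^2.\tag{12}$$
Put $\sigma_0=a^2+\|\phi\|$, so that $\sigma_0\lesssim a$.

The energy of the data $(W+h,h_1)$ is $E(W)+\frac12\mathcal E(h,h_1)+\mathcal C(h)$, where $\|D^j\mathcal C(h)\|\lesssim\|h\|_{\dot H^1}^{3-j}$ for small $h$ and $j\le2$. Since $Y\lesssim W$, we also have $\mathcal C(-bY)=\gamma b^3/6+O(b^4)$. The choice of $b$ cancels the terms in $a^3$, and
$$E(W)-E(u_{a,\phi})=2\omega^2a^2-\tfrac12\mathcal E(\phi)+O(a^2\sigma_0).\tag{13}$$

**Lemma 4.** *If $(a,\phi)$ is admissible and $E(u_{a,\phi})<E(W)$, then $u_{a,\phi}$ is subthreshold. Conversely, for each $a_1>0$ there is $S_1$ such that every subthreshold $u$ with $S(u)\ge S_1$ satisfies $u\approx u_{a,\phi}$ for some admissible pair with $a\le a_1$.*

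*Proof.* **The sign of $b$.** Consider data $(W+h,\phi_1)$ of energy less than $E(W)$, where $h=-bY+\phi_0$, and $b\in\mathbb R$ and $\phi\in\mathcal G$ are small. The energy expansion gives $b\ne0$ and $\mathcal E(\phi)\le(1+o(1))\omega^2b^2$. Since $LW=-(p-1)W^p$,
$$\|\nabla(W+h)\|_2^2-\|\nabla W\|_2^2=-\tfrac2{p-1}\big(\omega^2b\langle W,Y\rangle+\langle L\Pi W,\phi_0\rangle\big)+O(b^2).$$
The inequality $Q(W)<0$ says that $Q(\Pi W)<\omega^2\langle W,Y\rangle^2$. By the Cauchy–Schwarz inequality for $Q$ on $Y^\perp$, the bracket has the sign of $b$ and size comparable to $|b|$. So the data are subthreshold exactly when $b>0$.

This proves the first assertion. For the second, take subthreshold $u_n$ with $S(u_n)\to\infty$. It suffices to bring a subsequence, by symmetries, to data of the above form with $(b,\phi)\to0$.

**Modulation.** Let $\vec v$ be near $(W,0)$. By §2.2 and the implicit function theorem, we can rescale and translate $\vec v$ so that its first component minus $W$ is orthogonal to all $Z_j$. Denote the result by $\mathcal M\vec v$. The parameters depend continuously on $\vec v$ and are within $O(\|\vec v-(W,0)\|)$ of the identity.

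**The turning point.** Let $d_n$ be the infimum over $t$ of the distance from $\vec u_n(t)$ to the orbit of $(W,0)$ under the symmetries. Then $d_n>0$, because $E(u_n)<E(W)$. By (K3) we may assume $d_n\to0$.

Choose a time at which the distance is at most $2d_n$, and modulate. After applying symmetries,
$$\vec u_n(0)=(W,0)+d_n(\lambda_n^+\vec Y_++\lambda_n^-\vec Y_-+\psi_n),$$
with $\psi_n$ bounded in $\mathcal G$ and, along a subsequence, $\lambda_n^\pm\to\lambda^\pm$. On bounded time intervals, $\vec u_n-(W,0)$ follows the linear flow up to $O(d_n^2)$. The energy inequality gives
$$\mathcal E(\psi_n)\le4\omega^2\lambda^+\lambda^-+o(1).$$

If $\lambda^+\lambda^-=0$, then $\psi_n\to0$. At a suitable fixed time, $\vec u_n$ is then within $d_n/2$ of $(W,0)$ for large $n$, which is impossible. Hence $\lambda^+\lambda^->0$.

The pairing of $Y$ with the second component of $\mathcal M\vec u_n(t)$ is continuous in $t$, and on bounded intervals it equals
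$$\omega d_n\big(\lambda^+e^{\omega t}-\lambda^-e^{-\omega t}+o(1)\big).$$
It therefore vanishes at some time $t_n$, with $t_n$ bounded. The data $\mathcal M\vec u_n(t_n)$ have the required form. ∎

Let $\Psi$ solve $(\partial_t^2+L)\Psi=Z$ with zero data at $t=0$. Note that $\vec\Psi(t)\in\mathcal H_c$.

**Proposition 5.** *For admissible $(a,\phi)$, with $a=e^{-\omega T}$,*
$$S(u_{a,\phi})=2AT+2S_*+O(aT^4).\tag{14}$$

*Proof.* Let $u(t)=u_{a,\phi}(t+T)$ for $t\ge-T$. We build an approximation of $u$, which will be used again in §7.

**Gluing.** Put $y=a^2/\beta$, so that $y\le a\le\beta$. Define
$$\eta(t)=U(-2T-t)-W=-yY+O_X(y^2),\qquad B=U+\eta.$$
By (6), $\vec B(-T)=(W-2aY+2a^2\Phi,0)+O(a^3)$. With $h=U-W$,
$$e:=f(B)-\Box B=f(W+h+\eta)-f(W+h)-f(W+\eta)+f(W).$$
Summing over unit intervals gives $\|e\|_{\mathcal N(J_0)}\lesssim a^2$.

For $t<0$, replacing $\eta$ by $-yY$ changes $e$ by $O_{\mathcal N}(\beta y^2)$. After this replacement, $e$ becomes
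$$-y(f'(U)-V)Y+y^2Y^2\int_0^1(1-s)\big[f''(W-syY+h)-f''(W-syY)\big]ds.$$
Since $W-syY\simeq W$, the bracket is $O(W^{p-3}|h|+W^{-2}|h|^p)$. So the last term is also $O_{\mathcal N}(\beta y^2)$. By (8),
$$e=a^2(g-\beta g_1)+O_{\mathcal N}(a^2\beta^{4/3}+a^2y)\qquad\text{for }t<0.\tag{15}$$
In particular, $e-1_{t<0}\,a^2g=O_{\mathcal N}(a^2\beta)$ on all of $[-T,\infty)$.

**Correction.** On $[-T,0]$, let $\zeta$ solve
$$(\partial_t^2+L)\zeta=a^2g,\qquad\vec\zeta(-T)=\phi-a^2\Big(2\Phi+\frac{2\gamma}{3\omega^2}Y,\ 0\Big).$$
Continue it to $t>0$ as a solution of $\Box\zeta=0$. Since $\langle\Phi,Y\rangle=\gamma/(6\omega^2)$, the $Y$ component of $\zeta$ starts at its equilibrium value. Hence, on $[-T,0]$,
$$\zeta(t)=-\frac{a^2\gamma}{\omega^2}Y+\zeta_c(t+T)+2\omega^2a^2\,\Psi(t+T),\tag{16}$$
where $(\partial_t^2+L)\zeta_c=0$ and $\vec\zeta_c(0)=\phi-(2a^2\Pi\Phi,0)\in\mathcal H_c$. By §2.2, $\zeta=O_X(\sigma_0\langle t+T\rangle^2)$, and so also $\zeta=O_X(\beta)$.

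Let $\tilde u=B+\zeta$. Its data at $-T$ differ from those of $u$ by $O(a^3)$, and $\|\tilde u-U\|_{X^0}\lesssim aT^2$. Moreover,
$$f(\tilde u)-\Box\tilde u=(e-1_{t<0}\,a^2g)+f(B+\zeta)-f(B)-1_{t<0}V\zeta=O_{\mathcal N}(\sigma_0T^2\beta).$$
Lemma 3 gives $u-\tilde u=O_X(\sigma_0T^3\beta)$. Since $T\le\langle t\rangle\langle t+T\rangle$, we obtain
$$w:=u-B=O_X(\sigma_0\langle t+T\rangle^3),\qquad\vec w(-T)=\vec\zeta(-T)+O(a^3).\tag{17}$$

Thus $u-U=O_X(aT^3)$, and $\int_{-T}^\infty\int|u|^q=AT+S_*+O(aT^4)$. Replacing $\phi_1$ by $-\phi_1$ treats the other time direction. ∎

## 5. The maximizer

We prove Theorem 2, except for the error estimate on $u_\varepsilon(0)$, which is proved in §7.

Put $a_\varepsilon=\varepsilon/(\sqrt2\omega)$, $a=\tau a_\varepsilon$ and $\phi=\varepsilon\psi$. Define
$$\mathsf S_\varepsilon(\tau,\psi)=S(u_{a,\phi})-\Sigma(\varepsilon),\qquad\mathsf E_\varepsilon(\tau,\psi)=\varepsilon^{-2}\big(E(W)-E(u_{a,\phi})\big),$$
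$$\mathcal U_\delta=\{(\tau,\psi)\in\mathbb R\times\mathcal G:\ |\tau-1|\le\delta,\ \mathcal E(\psi)\le\delta^2\}.$$

**Convergence in $C^2$.** Apply Lemma 3 in each time direction, with the function $\tilde u$ built above for $(a_\varepsilon,0)$. The corresponding $z$ is a polynomial in $(\tau,\psi)$ with bounded coefficients, and it is $O(\delta+\varepsilon^2)$ on $\mathcal U_{2\delta}$. So for a fixed small $\delta$, the seminorm $[D^2\mathsf S_\varepsilon]_{1/3}$ on $\mathcal U_{2\delta}$ is bounded as $\varepsilon\to0$.

By (14), $\varphi=\mathsf S_\varepsilon+\frac{2A}\omega\log\tau$ tends to 0 uniformly on $\mathcal U_{2\delta}$. Taylor's formula along lines gives, on $\mathcal U_\delta$ and for all small $s>0$,
$$\|D\varphi\|+\|D^2\varphi\|\lesssim s^{-2}\sup_{\mathcal U_{2\delta}}|\varphi|+s^{1/3}[D^2\varphi]_{1/3}.$$
Let $\varepsilon\to0$ and then $s\to0$. Together with the bounds on $\mathcal C$, this shows that
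$$\mathsf S_\varepsilon\to-\frac{2A}\omega\log\tau,\qquad\mathsf E_\varepsilon\to\tau^2-\tfrac12\mathcal E(\psi)\qquad\text{in }C^2(\mathcal U_\delta).$$

**The local problem.** By the implicit function theorem, the constraint $\mathsf E_\varepsilon\ge1$ reads $\tau\ge\tau_\varepsilon(\psi)$ in $\mathcal U_\delta$, where $\tau_\varepsilon\to(1+\frac12\mathcal E)^{1/2}$ in $C^2$. Hence
$$\mathsf S_\varepsilon(\tau_\varepsilon(\psi),\psi)\to-\frac A\omega\log\big(1+\tfrac12\mathcal E(\psi)\big)\quad\text{in }C^2.$$
For small $\varepsilon$, the left side is uniformly strongly concave on the ball $\mathcal E(\psi)\le\delta^2$. Maximizing sequences are therefore Cauchy, and there is a unique maximum point $\psi_\varepsilon$. It tends to 0.

Let $u_\varepsilon$ be the solution with parameters $(\tau_\varepsilon(\psi_\varepsilon),\psi_\varepsilon)$. It has energy $E(W)-\varepsilon^2$, it lies in $F_\varepsilon$ by Lemma 4, and $S(u_\varepsilon)=\Sigma(\varepsilon)+o(1)$. The local problem is invariant under $O(N)$ and under $\psi_1\mapsto-\psi_1$. By uniqueness, $u_\varepsilon$ is radial and even in time.

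**The global problem.** Fix $a_1$ small in terms of $\delta$, and let $u\in F_\varepsilon$. By Lemma 4, one of three cases occurs.

1. $u\approx u_{a,\phi}$ with $(\tau,\psi)\in\mathcal U_\delta$. Since $-\partial_\tau\mathsf S_\varepsilon\gtrsim1$,
$$S(u_\varepsilon)-S(u)\gtrsim(\tau-\tau_\varepsilon(\psi))+\|\psi-\psi_\varepsilon\|^2\gtrsim d_\varepsilon(u)^2/\varepsilon^2.$$
The middle expression vanishes only if $u_{a,\phi}=u_\varepsilon$.

2. $u\approx u_{a,\phi}$ with $a\le a_1$ and $(\tau,\psi)\notin\mathcal U_\delta$. By (13), $\tau^2(1+O(a_1))\ge1+\frac12\mathcal E(\psi)$, so $\tau\ge1+\delta^2/8$. By (14),
$$S(u_\varepsilon)-S(u)=\frac{2A}\omega\log\tau+O(a_1^{1/2})+o(1)\gtrsim\log\tau.$$
In this case $d_\varepsilon(u)\lesssim\tau\varepsilon$.

3. $S(u)\le S_1$. Then $S(u_\varepsilon)-S(u)\gtrsim|\log\varepsilon|$. Here $d_\varepsilon(u)\lesssim1$, since subthreshold data are bounded in $\mathcal H$.

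In each case $S(u_\varepsilon)-S(u)\ge c\log(1+d_\varepsilon(u)^2/\varepsilon^2)$, and $S(u)=S(u_\varepsilon)$ forces $u\approx u_\varepsilon$. This proves existence, uniqueness and stability. ∎

## 6. The response of the scaling mode

Let $\nu$ be the spectral measure of $L$ associated with $Z$. It is supported in $[0,\infty)$. Define
$$M(T)=\int\frac{d\nu(\lambda)}{\lambda+T^{-2}},\qquad K(T)=\|\partial_t\Psi(T)\|_2^2=\int\frac{\sin^2(T\sqrt\lambda)}\lambda\,d\nu(\lambda).$$
The energy identity for $\Psi$ gives, for $0\le t\le T$,
$$K(t)+Q(\Psi(t))=2\langle Z,\Psi(t)\rangle=2\int\frac{1-\cos(t\sqrt\lambda)}\lambda\,d\nu\lesssim M(T).\tag{18}$$

Low-energy resolvent expansions in the presence of a resonance are classical; see [JK, EGG]. We need only the following case, which we prove directly.

**Lemma 6.** *As $T\to\infty$,*
$$K(T)\sim M(T)\sim\begin{cases}T/(3\pi),&N=3,\\ T^2/(128\pi^2\log T),&N=4,\\ T^2/\|\Lambda W\|_2^2,&N=5.\end{cases}\tag{19}$$

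*Proof.* For $N=5$, the radial $L^2$ kernel of $L$ is spanned by $\Lambda W$. Dominated convergence and (4) give $T^{-2}M(T)\to\nu(\{0\})=\|\Lambda W\|_2^{-2}$.

Let $N=3$ or $4$. Put $k=1/T$, $\varphi_k=(L+k^2)^{-1}Z$ and $h_k=(-\Delta+k^2)^{-1}(V\Lambda W)$. Then $Q(\varphi_k)\le\langle Z,\varphi_k\rangle=M$. By (4) and (5),
$$\varphi_k=M\Lambda W+O_{\dot H^1}(M^{1/2}).$$
Since $-\Delta\Lambda W=V\Lambda W$,
$$\Lambda W-h_k=(2\pi)^{-N}\int e^{ix\cdot\xi}\frac{k^2}{|\xi|^2(|\xi|^2+k^2)}\widehat{V\Lambda W}(\xi)\,d\xi.$$
The function $\widehat{V\Lambda W}$ is continuous and rapidly decreasing. On $|\xi|<1$, the measure $(2\pi)^{-N}k^2|\xi|^{-2}(|\xi|^2+k^2)^{-1}d\xi$ has mass
$$\delta_k\sim\frac k{4\pi}\quad(N=3),\qquad\delta_k\sim\frac{k^2\log(1/k)}{8\pi^2}\quad(N=4),$$
and after normalization it concentrates at 0. The region $|\xi|>1$ contributes $O(k^2)=o(\delta_k)$. Hence $\delta_k^{-1}(\Lambda W-h_k)$ converges boundedly and pointwise to $j=\int V\Lambda W$.

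We have $\Lambda W\sim-\frac{\sqrt3}2|x|^{-1}$ for $N=3$ and $\Lambda W\sim-8|x|^{-2}$ for $N=4$. The divergence theorem gives $j=-2\sqrt3\pi$ and $j=-32\pi^2$, respectively. Now $(L+k^2)h_k=V(\Lambda W-h_k)$ and $V\in L^{2N/(N+2)}$, so
$$1+o(1)=\langle Z,h_k\rangle=\langle\varphi_k,V(\Lambda W-h_k)\rangle=\delta_kM(j^2+o(1))+O(\delta_kM^{1/2}).$$
Thus $M\sim1/(j^2\delta_k)$, which is the stated asymptotic.

For $K$ we use Karamata's method. Define probability measures $\nu_T$ on $[0,\infty)$ by
$$\int\varphi\,d\nu_T=\frac1{M(T)}\int\frac{\varphi(T^2\lambda)}{\lambda+T^{-2}}\,d\nu(\lambda).$$
For $z>0$ we have $\int\frac{s+1}{s+z}\,d\nu_T(s)=M(T/\sqrt z)/M(T)$. This tends to $z^{-1/2}$ if $N=3$, and to $z^{-1}$ otherwise. By the Stone–Weierstrass theorem, these test functions span a dense subspace of $C([0,\infty])$.

So $\nu_T$ converges weakly to $\frac{ds}{\pi\sqrt s(1+s)}$ if $N=3$, and to the unit mass at 0 otherwise. No mass escapes to infinity, so we may use any bounded continuous test function. Since $\frac2\pi\int_0^\infty x^{-2}\sin^2x\,dx=1$, in both cases
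$$\frac{K(T)}{M(T)}=\int(1+s)\frac{\sin^2\sqrt s}s\,d\nu_T(s)\to1.\qquad∎$$

## 7. The third term

Let $c_0=A/(2\omega^2)$ and $F_0=qW^{q-1}-c_0g$, so that $F_0=O(|x|^{-N-4})$. Scaling gives $\langle qW^{q-1},\Lambda W\rangle=A$. By (4), $\langle F_0,\Lambda W\rangle=0$.

There is a unique smooth radial $H$ with $LH=F_0$ and $H=O(|x|^{-N-2})$. To construct it, take a second solution $\Theta$ of the homogeneous radial equation. By the Wronskian identity, $\Theta$ is bounded at infinity and $O(r^{2-N})$ at 0. With the appropriate normalization of $\Theta$,
$$H(r)=\Lambda W(r)\int_r^\infty\Theta F_0\,s^{N-1}ds-\Theta(r)\int_r^\infty\Lambda W\,F_0\,s^{N-1}ds.$$
This function has the stated decay. It is bounded at 0, hence smooth, because $\langle F_0,\Lambda W\rangle=0$. It is unique because $\Lambda W$ decays only like $|x|^{2-N}$. Define
$$\kappa_0=q(q-1)\langle W^{q-2},Y^2\rangle+\langle H,g\rangle-c_0\langle g_1,Y\rangle.\tag{20}$$

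**Proposition 7.** *Let $(a,\phi)$ be admissible, with $\phi=(\phi_0,0)$ radial. Put $\alpha=2\omega^2a^2$ and $\sigma=\|\phi\|+a^2M(T)^{1/2}$. Then*
$$S(u_{a,\phi})=2AT+2S_*+2\kappa_0a^2T-\frac A\omega\Big(\alpha\langle Z,\Psi(T)\rangle-\langle L\Psi(T),\phi_0\rangle\Big)+O(\sigma).\tag{21}$$

*Proof.* We keep the notation of the proof of Proposition 5. Time integrals are over $[-T,\infty)$. Note that $\sigma_0\lesssim\sigma$.

**Step 1: reduction to a linear functional.** By (6),
$$\iint|U|^q=AT+S_*+\frac a\omega\langle qW^{q-1},Y\rangle+O(a^2).$$
Using $\eta=-yY+O_X(y^2)$, $y\beta=a^2$ and (6) again,
$$\iint G\eta=-\frac a\omega\langle qW^{q-1},Y\rangle+a^2Tq(q-1)\langle W^{q-2},Y^2\rangle+O(a^2).$$
By (17), the quadratic remainder in the expansion of $\iint|U+\eta+w|^q$ is $O(a^2+\sigma_0^2T^7)=O(\sigma_0)$. Since $u_{a,\phi}$ is even in time,
$$\tfrac12S(u_{a,\phi})=AT+S_*+a^2Tq(q-1)\langle W^{q-2},Y^2\rangle+\iint Gw+O(\sigma).\tag{22}$$

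**Step 2: the approximate adjoint solution.** Let $\chi$ be smooth, equal to 1 for $t\le-1$ and to 0 for $t\ge0$. Put
$$P=\chi(t)(c_0\beta^{-1}Y+H),\qquad\mathcal J(v)=\iint(G-\mathcal LP)v.$$
For $t\le-1$,
$$G-\mathcal LP=(G-qW^{q-1})+c_0\beta^{-1}\big(f'(U)-V+\beta f''(W)Y\big)Y+(f'(U)-V)H.$$
By (6) and the $C^{2,1/3}$ regularity of $f$, we have $\int_{J_t}\int|(G-\mathcal LP)v|\lesssim\beta^{1/3}\|v\|_{X(J_t)}$ for $t\le-2$. For $-2\le t\le0$ the same bound is Hölder's inequality. Therefore
$$|\mathcal J(v)|\lesssim\|v\|_{X^{-1/4}}.\tag{23}$$
Integration by parts gives
$$\iint Gv=\mathcal J(v)+\Omega(v)+\iint P\,\mathcal Lv,\qquad\Omega(v)=\Big[\frac{c_0}a\langle Y,\partial_tv+\omega v\rangle+\langle H,\partial_tv\rangle\Big]_{t=-T}.\tag{24}$$

From (7) and $\langle Y,\Lambda Y\rangle=-1$,
$$\Omega(\dot U)=-2\omega^2c_0+O(a^{1/2}),\qquad\Omega(\Gamma U)=c_0(2\omega^2T+\omega)+O(a^{1/2}).$$
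Inserting these and (9) into (24) yields
$$\mathcal J(\dot U)=O(a^{1/2}),\qquad\mathcal J(\Gamma U)=-\frac A{2\omega}+O(a^{1/2}).\tag{25}$$
The first of these estimates, with (11) and (23), gives for every $v$
$$|\mathcal J(v)|\lesssim a^{-1/2}\|\vec v(-T)\|+\|\mathcal Lv\|_{\mathcal N^{1/2}}.\tag{26}$$

**Step 3: the explicit terms of (24) for $v=w$.** By (17), $\mathcal Lw=e+e'$, where
$$e'=f(B+w)-f(B)-f'(U)w=O_{\mathcal N}(a\sigma_0\langle t+T\rangle^6).$$
Thus $\|e'\|_*+\|e'\|_{\mathcal N^{1/2}}\lesssim\sigma_0$. Since $\|P(t)\|_2\lesssim\beta^{-1}$, (15) gives
$$\iint P\,\mathcal Lw=\frac{c_0\gamma a}\omega+a^2T\big(\langle H,g\rangle-c_0\langle g_1,Y\rangle\big)+O(\sigma).$$
By (16) and (17), $\Omega(w)=-c_0\gamma a/\omega+O(\sigma)$. The terms of order $a$ cancel, and (22) becomes
$$\tfrac12S(u_{a,\phi})=AT+S_*+\kappa_0a^2T+\mathcal J(w)+O(\sigma).\tag{27}$$

**Step 4: the term $\mathcal J(w)$.** By (16) and (18), $\mathcal E(\Pi\zeta,\partial_t\zeta)\lesssim\sigma^2$ on $[-T,0]$. Since $\zeta$ is radial, (4) and (5) give
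$$\big\|\vec\zeta(t)-\langle Z,\zeta(t)\rangle(\Lambda W,0)\big\|+\Big|\frac d{dt}\langle Z,\zeta(t)\rangle\Big|\lesssim\sigma.$$
Let $m=\langle Z,\zeta(0)\rangle$, so that $|m|\lesssim\sigma T$. Let $\zeta^\flat=\zeta-m\Lambda W$ on $[-T,0]$, continued to $t>0$ as a free wave. Then $\zeta^\flat=O_X(\sigma\langle t\rangle)$, and (23) gives $\mathcal J(\zeta^\flat)=O(\sigma)$.

Consider $v=w-m\Gamma U-\zeta^\flat$. By (7) and (17), $\|\vec v(-T)\|\lesssim a^3+a\sigma T^2$. Also
$$\mathcal Lv=(e-1_{t<0}\,a^2g)+e'+(f'(U)-1_{t<0}V)\zeta^\flat,$$
so $\|\mathcal Lv\|_{\mathcal N^{1/2}}\lesssim\sigma$. By (26), $\mathcal J(v)=O(\sigma)$. With (25), we conclude that
$$\mathcal J(w)=-\frac A{2\omega}m+O(\sigma).$$

It remains to compute $m$. Since $\cos(T\sqrt L)Z=Z-L\Psi(T)$,
$$\langle Z,\zeta_c(T)\rangle=\langle Z-L\Psi(T),\ \phi_0-2a^2\Pi\Phi\rangle.$$
This holds for $\phi_0\in H^1$ by the spectral theorem, and for $\phi_0\in\dot H^1$ by density. Using (16), (18) and $\langle Z,\phi_0\rangle=0$, we get
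$$m=\alpha\langle Z,\Psi(T)\rangle-\langle L\Psi(T),\phi_0\rangle+O(\sigma).$$
Now (27) gives (21). ∎

### Proof of Theorem 1 and end of the proof of Theorem 2

In Proposition 7, suppose that $E(u_{a,\phi})=E(W)-\varepsilon^2$. The definition of $\Sigma$ and (13) give
$$2AT+2S_*=\Sigma(\varepsilon)+\frac A\omega\log\frac{\varepsilon^2}\alpha,\qquad\frac{\varepsilon^2}\alpha=1-\frac{Q(\phi_0)}{2\alpha}+O(\sigma).$$
Put
$$\Xi(T)=\frac{\kappa_0}{\omega^2}T-\frac A{2\omega}K(T),\qquad\ell(x)=x-1-\log x\ge0.$$
Completing the square in (21) with the help of (18), we obtain
$$S(u_{a,\phi})-\Sigma(\varepsilon)=\alpha\,\Xi(T)-\frac A{2\omega\alpha}Q\big(\phi_0-\alpha\Psi(T)\big)-\frac A\omega\,\ell\Big(\frac{\varepsilon^2}\alpha\Big)+O(\sigma).\tag{28}$$

Let $T_\varepsilon=|\log\varepsilon|/\omega$. If $\alpha\sim\varepsilon^2$, then $T=T_\varepsilon+O(1)$, and Lemma 6 gives
$$\alpha\,\Xi(T)+O(\alpha M(T)^{1/2})=\varepsilon^2\big(\Xi(T_\varepsilon)+o(M(T_\varepsilon))\big).$$

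*Upper bound.* By §5, (28) applies to $u_\varepsilon$, and $\alpha\sim\varepsilon^2$. Let $d^2=Q(\phi_0-\alpha\Psi(T))$. By (5) and (18), $\sigma\lesssim d+\alpha M(T)^{1/2}$. Absorbing the term $O(d)$ by Young's inequality, we get
$$\mathcal I_\varepsilon-\Sigma(\varepsilon)\le\varepsilon^2\big(\Xi(T_\varepsilon)+o(M(T_\varepsilon))\big)-\frac{A\,d^2}{4\omega\alpha}.\tag{29}$$

*Lower bound.* For small $a$, choose
$$\phi_0=\alpha\big(\Psi(T)-\langle Z,\Psi(T)\rangle\Lambda W\big).$$
Then $\phi=(\phi_0,0)\in\mathcal G$, $\|\phi\|\lesssim\alpha M(T)^{1/2}$, and $Q(\phi_0-\alpha\Psi(T))=0$. The quantity $E(W)-E(u_{a,\phi})$ is continuous in $a$ and asymptotic to $\alpha$. So for each small $\varepsilon$ it equals $\varepsilon^2$ for some $a$ with $\alpha\sim\varepsilon^2$.

This solution lies in $F_\varepsilon$ by Lemma 4, and $\ell(\varepsilon^2/\alpha)=O(\alpha^2M(T)^2)=O(\sigma)$. Applying (28) to it and comparing with (29), we find
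$$\mathcal I_\varepsilon=\Sigma(\varepsilon)+\varepsilon^2\Big(\frac{\kappa_0}{\omega^2}T_\varepsilon-\frac A{2\omega}(1+o(1))M(T_\varepsilon)\Big).\tag{30}$$

*The data of the maximizer.* By (29) and (30), $d^2=o(\varepsilon^4M(T_\varepsilon))$. So the parameter $\phi$ of $u_\varepsilon$ satisfies $\|\phi\|\lesssim\varepsilon^2M(T_\varepsilon)^{1/2}\lesssim\varepsilon^2|\log\varepsilon|$. Then (12) and (13) give $b=\sqrt2\,\varepsilon/\omega+O(\varepsilon^2)$. This completes the proof of Theorem 2.

*The constants.* The formula $\int_{\mathbb R^N}(1+|x|^2)^{-s}dx=\pi^{N/2}\Gamma(s-\frac N2)/\Gamma(s)$ gives
$$A=\frac{3\sqrt3\,\pi^2}8,\quad\frac{16\pi^2}3,\quad\frac{15^{5/2}\pi^3}{64}\qquad\text{for }N=3,4,5.$$
For $N=5$ it also gives $\|\Lambda W\|_2^2=\frac{21}{32}15^{5/2}\pi^3=42A$. Insert these values and (19) into (30), noting that $T=o(M(T))$ for $N=4,5$. This proves Theorem 1. ∎
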